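\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\uRep}{\underline{Rep}}
\DeclareMathOperator{\uPerm}{\underline{Perm}}
\renewcommand{\phi}{\varphi}

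\title[Drinfeld centers by counting idempotents]{Drinfeld centers of oligomorphic tensor categories by counting idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Snowden computed the Drinfeld centers of a number of tensor categories attached to oligomorphic groups. Several of these, among them the Delannoy category, turn out to equal their centers. We give a short proof of their results. A half-braiding determines a family of finite partial symmetries, and members with a common domain yield orthogonal idempotents in an algebra whose dimension is easy to bound. Counting these idempotents rules out all half-braidings but the expected ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harman and Snowden \cite{HS1} attach tensor categories to oligomorphic permutation groups that carry a measure. Etingof and Snowden \cite{ES} have determined the Drinfeld centers of the principal examples. The purpose of this paper is to prove their two main theorems by a shorter and more elementary argument.

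\subsection{Statement of results}

The first theorem concerns categories whose center $\cZ(\cT)$ is as small as possible.

\begin{theorem}[{\cite[Theorem~1.1]{ES}}] \label{main1}
The canonical functor $\cT \to \cZ(\cT)$ is an equivalence when $\cT$ is:
\begin{enumerate}[(a)]
\item the Delannoy category (\S\ref{ss:orders});
\item the circular Delannoy category (\S\ref{ss:orders});
\item an arboreal category (\S\ref{ss:orders});
\item a Jacobi category (\S\ref{ss:boolean}, \S\ref{ss:jacobi});
\item the abelian second Delannoy category (\S\ref{ss:orders}).
\end{enumerate}
\end{theorem}

In the second theorem the center is larger. It is described by the category $\cY$ of Yetter--Drinfeld modules, whose definition is recalled in \S\ref{ss:yd}.

\begin{theorem}[{\cite[Theorem~1.2]{ES}}] \label{main2}
The canonical functor $\cY \to \cZ(\cT)$ is an equivalence when $\cT$ is:
\begin{enumerate}[(a)]
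\item Deligne's abelian interpolation category for the symmetric groups (\S\ref{ss:deligne});
\item an interpolation category for the finite general linear, symplectic, orthogonal or unitary groups (\S\ref{ss:linear});
\item Kriz's quantum Delannoy category (\S\ref{ss:linear}).
\end{enumerate}
\end{theorem}

We include the cases that \cite{ES} only indicates: trees of bounded valence, Jacobi categories over fields other than $\bF_2$, the groups preserving a form, and Kriz's category.

\subsection{Overview of the proof}

The whole idea is visible in the Delannoy category, where the group $G$ consists of the order automorphisms of $\bQ$. A half-braiding on an object $M$ is a matrix of commuting idempotents $\beta(a,b)$, for $a,b \in \bQ$, in the internal endomorphism algebra of $M$. We must show that the matrix is diagonal.

Suppose $\beta(a,b) \ne 0$ with $a<b$, and choose points $x_1, \ldots, x_n$ between $a$ and $b$. The rows of the matrix integrate to~$1$, so $\beta(a,b)\beta(x_1,y_1) \cdots \beta(x_n,y_n) \ne 0$ for some points $y_i$. These must lie to the right of $b$. Place a second point $y_i'$ very close to each $y_i$. By symmetry, all $2^n$ products $\beta(x_1,z_1) \cdots \beta(x_n,z_n)$ with $z_i \in \{y_i,y_i'\}$ are non-zero. They are orthogonal idempotents, and they are fixed by the stabilizer of $3n$ points. But in any given object, the invariants of such a stabilizer have dimension at most polynomial in $n$. This is a contradiction.

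The other cases differ only in the two numbers being compared:
\begin{center}
\begin{tabular}{l|c|c}
structure & idempotents & bound on the dimension \\ \hline
sets, orders, trees & $2^n$ & polynomial in $n$ \\
Boolean algebras & $n!$ & exponential in $n$ \\
vector spaces over $\bF_q$ & $q^{n^2}$ & exponential in $n$
\end{tabular}
\end{center}
Theorem~\ref{main1} is proved in \S\ref{s:count} and \S\ref{s:trivial}. For Theorem~\ref{main2}, the count shows that a half-braiding is supported on a countable subset of the group. We prove in \S\ref{s:yd} that this makes it a Yetter--Drinfeld module.

\subsection{Relation to earlier work}

The closest work is \cite{ES}. We use none of its results, but we take several of its ideas:
\begin{itemize}
\item the matrix $\beta$, and the principle that finite length limits its support;
\item testing size by the invariants of an open subgroup;
\item the initial choice, in each family, of elements that are moved off themselves;
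\item in \S\ref{s:yd}, the back-and-forth construction of the support, the use of Baire's theorem, and the splitting at an isolated point.
\end{itemize}

What is new is that we count the idempotents directly, for finite partial maps. This removes the fundamental group, c-functors, the two notions of smallness, level, condition~(S), and the lower bounds for amalgamations used in \cite{ES}. For Theorem~\ref{main1} it also removes the support and all use of topology. In addition, \S\ref{ss:values} makes computation with elements available for any measure. Thus the second Delannoy category needs neither the diagrammatic theory of \cite[\S 8]{ES} nor the fusion rules of its tilting modules.

The center of Deligne's category was first determined in \cite{FL,FHL}. The relations satisfied by $\beta$ are analogous to those of Wang's quantum permutations \cite{Wang}. Playing $2^n$ configurations against polynomially many types is a standard device in model theory \cite{Shelah}.

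\subsection{Terminology}

All categories are linear over a field $k$. We use ``pre-Tannakian'' as in \cite{ES}. An object of $\cZ(\cT)$ is an object $M$ of $\cT$ with a \defn{half-braiding}: a natural isomorphism $\gamma_N \colon N \otimes M \to M \otimes N$ satisfying $\gamma_{N \otimes N'}=(\gamma_N \otimes 1)(1 \otimes \gamma_{N'})$. The functor $\cT \to \cZ(\cT)$ equips $M$ with the symmetry, and is always fully faithful. So Theorem~\ref{main1} says that the symmetry is the only half-braiding.

\section{Half-braidings and partial maps} \label{s:count}

In this section, we attach to a half-braiding a family of finite partial maps and bound its size. The outcome, Proposition~\ref{prop:key}, reduces Theorem~\ref{main1} to a problem about permutation groups.

\subsection{Set-up} \label{ss:setup}

Let $G$ be an oligomorphic group of permutations of an infinite set $\Omega$. For a finite set $A \subset \Omega$, let $G(A)$ be its pointwise stabilizer, and let $o_s(A)$ be the number of $G(A)$-orbits on $\Omega^s$. A \defn{$G$-set} is understood to have finitely many orbits, with each point fixed by some $G(A)$.

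A measure $\mu$ on $G$ gives a tensor category $\uPerm(G,\mu)$ with one object $\cC(X)$ for each $G$-set $X$. We need the following standard facts \cite[\S\S 7--9]{HS1}.
\begin{itemize}
\item The assignment $X \mapsto \cC(X)$ takes disjoint unions to direct sums and products to tensor products. The dimension of $\Hom(\cC(X),\cC(Y))$ is the number of orbits on $X \times Y$.
\item Each $\cC(X)$ is self-dual. A $G$-map $f$ induces mutually dual morphisms $f_*$ and $f^*$, compatibly with composition and products. If $f$ is injective, they are the inclusion of a summand and the projection onto it.
\item Let $\Delta$ be the diagonal of $X$ and $p$ the map from $X$ to a point. Then $\cC(X)$ is an \'etale algebra with multiplication $\Delta^*$ and unit $p^*$.
\end{itemize}

Let $\cT$ be a pre-Tannakian category containing $\uPerm(G,\mu)$ as a full tensor subcategory. An \'etale algebra $R$ in $\cT$ with $\Hom(\bone,R)=k$ has no proper non-zero ideals \cite[Corollary~5.2]{HS2}. Hence, for a map $f$ of transitive $G$-sets, the algebra homomorphism $f^*$ is injective, and dually $f_*$ is surjective. We assume throughout that $\cT$ satisfies:
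\begin{itemize}
\item[$(\ast)$] For each object $N$ there is an $s$ such that $N$ is a subquotient of $P=\cC(\Omega^s)^{\oplus s}$ and $\dim \Hom(\cC(X),N) \le \dim \Hom(\cC(X),P)$ for all $G$-sets $X$.
\end{itemize}
When $\mu$ is quasi-regular and nilpotent endomorphisms have trace zero, we write $\uRep(G,\mu)$ for the abelian envelope of $\uPerm(G,\mu)$ \cite[Theorem~13.2]{HS1}.

\begin{lemma} \label{lem:star}
Condition $(\ast)$ holds if every object embeds in some $\cC(Y)$, and in particular for $\uRep(G,\mu)$. It also holds for the second Delannoy category.
\end{lemma}

\begin{proof}
For large $s$, each orbit on $Y$ is a quotient of an orbit on $\Omega^s$, and so $\cC(Y)$ embeds in $P$. This gives the first claim. Every object of $\uRep(G,\mu)$ is a quotient of some $\cC(Y)$ \cite[Proposition~11.11]{HS1}, and hence, by duality, also a subobject of one.

For the second Delannoy category, the inclusion induces an equivalence from the bounded homotopy category of the Karoubi envelope of $\uPerm(G,\mu)$ to the bounded derived category of $\cT$ \cite[Proposition~6.15]{CS}. Represent $N$ by a complex $Q^{\bullet}$ in the former. Then $N$ is a subquotient of $Q^0$, and $\Hom(\cC(X),N)$ is a subquotient of $\Hom(\cC(X),Q^0)$. Finally, $Q^0$ embeds in some $P$.
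\end{proof}

\begin{lemma} \label{lem:gen}
Let $(M,\gamma)$ and $(M',\gamma')$ be objects of $\cZ(\cT)$, and let $f \colon M \to M'$ be a morphism in $\cT$. If $(f \otimes 1)\gamma_N=\gamma'_N(1 \otimes f)$ holds for $N=\cC(\Omega)$, then it holds for all $N$.
\end{lemma}

\begin{proof}
The class of $N$ for which it holds is closed under sums and tensor products. Since $\otimes$ is exact, it is also closed under subquotients. Now apply $(\ast)$.
\end{proof}

\subsection{Elements} \label{ss:values}

Let $E$ be an associative algebra in $\cT$, with multiplication $m$ and unit $\eta$. For a $G$-set $X$, put $E(X)=\Hom(\cC(X),E)$. This is a $k$-algebra, with product $\phi\psi=m(\phi \otimes \psi)\Delta_*$ and unit $\eta p_*$. A $G$-map $f \colon X' \to X$ gives a \defn{pull-back} homomorphism $E(X) \to E(X')$, namely $\phi \mapsto \phi f_*$. It is injective when $X$ and $X'$ are transitive, because $f_*$ is then surjective.

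The algebras $\Lambda_A=E(G/G(A))$ therefore form a directed system of injections. Let $\Lambda$ be their union. If $\phi \in E(X)$ and $x \in X$ is fixed by $G(A)$, define the \defn{value} $\phi(x) \in \Lambda_A$ to be the pull-back of $\phi$ along $g \mapsto gx$. Taking values respects products and pull-backs. By injectivity, $\phi(x)=0$ if and only if $\phi$ vanishes on the summand $\cC(Gx)$. In particular, $\phi$ is determined by its values.

For $\cT=\uRep(G,\mu)$, the algebra $\Lambda$ is just the underlying algebra of $E$, and $\phi(x)$ is the image of the point mass $\delta_x$.

\subsection{The matrix of a half-braiding}

Fix an object $(M,\gamma)$ of $\cZ(\cT)$, and take $E=M \otimes M^*$. By duality, $\gamma_{\cC(X)}$ corresponds to an element $\beta_X$ of $E(X \times X)$. In $\uRep(G,\mu)$, the correspondence reads $\gamma(\delta_x \otimes v)=\int \beta_X(x,y)v \otimes \delta_y \, dy$.

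The axioms for $\gamma$ say the following. For a one-point set $X$ we have $\beta_X=\eta$. After reordering the factors, $\beta_{X \times X'}=m(\beta_X \otimes \beta_{X'})$. Finally, for a morphism $u \colon \cC(X) \to \cC(X')$ with dual $u^{\vee}$,
\begin{equation} \label{eq:nat}
\beta_{X'} \circ (u \otimes 1)=\beta_X \circ (1 \otimes u^{\vee}).
\end{equation}

\begin{lemma} \label{lem:beta}
The values of $\beta$ have the following properties.
\begin{enumerate}[(a)]
\item $\beta_{X \times X'}((x,x'),(y,y'))=\beta_X(x,y) \, \beta_{X'}(x',y')$.
\item If $i \colon X \to X'$ is an injective $G$-map, then $\beta_{X'}(ix,iy)=\beta_X(x,y)$, and $\beta_{X'}(ix,y')=0$ for $y' \notin i(X)$.
\item Let $e \in \Lambda$ and $x \in X$. If $e\beta_X(x,y)=0$ for all $y$, then $e=0$. The same holds with $\beta_X(y,x)$ in place of $\beta_X(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $m(\beta_X \otimes \beta_{X'})$ is the product of the pull-backs of $\beta_X$ and $\beta_{X'}$ along the two projections.

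(b) Take $u=i_*$ in \eqref{eq:nat}. The right side is then $\beta_X$ extended by zero.

(c) Taking $u=p_*$ in \eqref{eq:nat} shows that $\beta_X \circ (1 \otimes p^*)$ is the unit of $E(X)$. Choose $A$ such that $e \in \Lambda_A$ and $G(A)$ fixes $x$. Let $Z=G/G(A)$, with base point $z$, and let $f \colon Z \to X$ be the $G$-map taking $z$ to $x$. Let $\psi \in E(Z \times X)$ be the product of the pull-back of $e$ along the projection with the pull-back of $\beta_X$ along $f \times 1$:
\[
\psi=m \circ \big(e \otimes \beta_X(f_* \otimes 1)\big) \circ (\Delta_* \otimes 1).
\]
Then $\psi(z,y)=e\beta_X(x,y)=0$. Every orbit on $Z \times X$ contains a point $(z,y)$, so $\psi=0$. But the formula gives $\psi \circ (1 \otimes p^*)=e \cdot 1=e$. For the second statement, start from $u=p^*$.
\end{proof}

\subsection{The counting bound}

Write $\beta(a,b)=\beta_{\Omega}(a,b)$. Apply Lemma~\ref{lem:beta}(a,b) to the diagonal $\Omega \to \Omega^2$ and to the flip of $\Omega^2$. This shows that the $\beta(a,b)$ are commuting idempotents. For a finite set $\sigma \subset \Omega \times \Omega$, put
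\[
\beta_{\sigma}=\prod_{(a,b) \in \sigma} \beta(a,b),
\]
so that $\beta_{\sigma}\beta_{\tau}=\beta_{\sigma \cup \tau}$. Let $\Sigma$ be the collection of all $\sigma$ with $\beta_{\sigma} \ne 0$. We identify partial maps with their graphs.

\begin{proposition} \label{prop:key}
The collection $\Sigma$ has the following properties.
\begin{enumerate}[(a)]
\item Each $\sigma \in \Sigma$ is the restriction of an element of $G$ to a finite set. The collection is stable under restriction and under conjugation by $G$. In particular, $h \circ \sigma \in \Sigma$ if $h \in G$ fixes the domain of $\sigma$ pointwise.
\item Given $\sigma \in \Sigma$ and $a \in \Omega$, some extension of $\sigma$ in $\Sigma$ has $a$ in its domain, and some extension has $a$ in its image.
\item There is an $s$ such that, for all finite sets $B \subset A \subset \Omega$, at most $s \cdot o_s(A)$ maps $B \to A$ belong to $\Sigma$.
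\item If no member of $\Sigma$ moves a point, then $\gamma$ is the symmetry.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) List the elements of $\sigma$ as $(x_i,y_i)$ for $1 \le i \le n$. Then $\beta_{\sigma}=\beta_{\Omega^n}(x,y)$. This is zero unless $y \in Gx$, by Lemma~\ref{lem:beta}(b), and whether it is zero depends only on the orbit of $(x,y)$. Stability under restriction is clear.

(b) Apply Lemma~\ref{lem:beta}(c) with $e=\beta_{\sigma}$.

(c) If $\sigma$ and $\tau$ are distinct maps $B \to A$, then $\sigma \cup \tau$ is not a map, so $\beta_{\sigma}\beta_{\tau}=0$ by~(a). The maps in question thus give non-zero orthogonal idempotents of $\Lambda_A$, and these are linearly independent. Condition $(\ast)$ for $N=E$ gives $\dim \Lambda_A \le s \cdot o_s(A)$.

(d) We have $\beta(a,b)=0$ for $a \ne b$. Lemma~\ref{lem:beta}(c) with $e=1-\beta(a,a)$ then gives $\beta(a,a)=1$. These are also the values for the symmetry. So $\gamma$ agrees with the symmetry on $\cC(\Omega)$, and hence everywhere by Lemma~\ref{lem:gen}.
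\end{proof}

\section{Categories equal to their centers} \label{s:trivial}

In this section, we prove Theorem~\ref{main1} by checking the hypothesis of Proposition~\ref{prop:key}(d). We keep the notation $\Sigma$, and fix $s$ as in Proposition~\ref{prop:key}(c).

\subsection{Orders and trees} \label{ss:orders}

Let $G$ be the automorphism group of one of the following countable homogeneous structures $\Omega$:
\begin{itemize}
\item the ordered set $\bQ$, which gives both Delannoy categories \cite{HSS1,CS};
\item the dense cyclic order, which gives the circular Delannoy category \cite{HSS2};
\item the generic tree structure, possibly with a bound $\ell \ge 3$ on the valence, which gives the arboreal categories \cite{HNS};
\item an infinite set with no structure, which we need in \S\ref{ss:deligne}.
\end{itemize}
Apart from the second Delannoy category, these categories have the form $\uRep(G,\mu)$. So $(\ast)$ holds for all of them.

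In the tree case, a finite set $A \subset \Omega$ is the set of leaves of a tree with no vertex of valence two. The structure records whether the path between two leaves shares an edge with the path between two others. A new leaf is attached either at an internal vertex or in the middle of an edge, and the latter is always allowed. Two facts hold in all four cases.
\begin{enumerate}[(i)]
\item The group $G(A)$ fixes no point $y \notin A$. For trees, attach a new leaf in the middle of the edge at $y$; it lies in the $G(A)$-orbit of $y$. The other cases are clear.
\item We have $o_1(A) \le 4|A|+1$. For trees with $|A| \ge 2$, there are at most $|A|-2$ internal vertices and $2|A|-3$ edges. The other cases are clear. Adding one point at a time gives $o_s(A) \le (4|A|+4s)^s$.
\end{enumerate}

\begin{lemma} \label{lem:moved}
There is a bound on the number of points moved by a member of $\Sigma$.
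\end{lemma}

\begin{proof}
Suppose $\sigma \in \Sigma$ moves at least $3n$ points. Choose moved points $x_1, \ldots, x_n$ in turn, discarding $\sigma(x_i)$ and $\sigma^{-1}(x_i)$ after each choice. Then the points $x_i$ and $y_i=\sigma(x_i)$ form a set $A_0$ of size $2n$. Put $B=\{x_1, \ldots, x_n\}$.

For $0 \le j \le n$ we construct a set $A_j \supset A_0$ of size $2n+j$, and $2^j$ maps $B \to A_j$ in $\Sigma$ that send $x_i$ to $y_i$ for all $i>j$. For $j=0$, take $\sigma|_B$. Given stage $j-1$, use (i) to choose $h \in G(A_{j-1} \setminus \{y_j\})$ moving $y_j$, and put $A_j=A_{j-1} \cup \{hy_j\}$. For each map $\tau$ from stage $j-1$, the map $h \circ \tau$ lies in $\Sigma$. It agrees with $\tau$ except that it sends $x_j$ to the new point $hy_j$. So the number of maps doubles.

Proposition~\ref{prop:key}(c) and (ii) now give $2^n \le s(12n+4s)^s$, which bounds $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(a,b,c,e)]
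Let $a \ne b$ be points of $\Omega$. Say that a finite set $S$ \defn{separates} them if no element of $G(S)$ takes $a$ to $b$. There is a separating set disjoint from any given finite set $A \supset \{a,b\}$:
\begin{itemize}
\item On the line, take a point between $a$ and $b$.
\item On the circle, take a point from each of the two arcs between $a$ and $b$.
\item In the tree on $A$, subdivide an edge of the path from $a$ to $b$ three times, and attach new leaves $c_1,c_2,c_3$ in this order. The path from $c_2$ to $c_3$ shares an edge with the path from $b$ to $c_1$, but not with the path from $a$ to $c_1$.
\end{itemize}
So for any $n$ there are $n$ pairwise disjoint separating sets.

Suppose that some $\sigma \in \Sigma$ takes $a$ to $b$. By Proposition~\ref{prop:key}(b), we may assume that $\sigma$ is defined on all $n$ sets. Since $\sigma$ is the restriction of an element of $G$, it moves a point in each of them. For large $n$ this contradicts Lemma~\ref{lem:moved}.
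\end{proof}

\subsection{Boolean algebras} \label{ss:boolean}

Now let $\Omega$ be an atomless Boolean algebra on which $G$ acts by automorphisms. The \defn{cells} of a tuple $x \in \Omega^n$ are the $2^n$ meets obtained by choosing $x_i$ or its complement for each $i$. Consider the following condition:
\begin{itemize}
\item[(P)] Two tuples lie in the same $G$-orbit whenever their corresponding cells do.
\end{itemize}
It holds for the homeomorphism group of the Cantor set acting on clopen sets, since homeomorphisms between corresponding cells can be glued. The next proposition therefore applies to the category $\uRep(G,\mu)$ of \cite{Sn2}, which is the Jacobi category for $\bF_2$.

\begin{proposition} \label{prop:boolean}
If {\rm (P)} holds, then $\cT \to \cZ(\cT)$ is an equivalence.
\end{proposition}

\begin{proof}
Suppose that $\sigma \in \Sigma$ takes $a$ to $b \ne a$. Let $u$ be whichever of $a \setminus b$ and $b \setminus a$ is non-zero, choosing either one if both are. Then $gu$ is disjoint from $u$ for every $g \in G$ with $ga=b$.

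Let $c$ be the number of orbits on $\Omega$. Below $u$ there are $cn$ disjoint non-zero elements, and so there are $n$ such elements $x_1, \ldots, x_n$ in a single orbit. Extend $\sigma$ so that the elements $y_i=\sigma(x_i)$ are defined. The $x_i$ and $y_i$ form a set $A$ of $2n$ pairwise disjoint elements in one orbit. The cells of the tuple $(x,y)$ are these elements, the complement of their join, and zeros. By (P), every permutation of the $y_i$ is induced by an element of $G$ fixing all the $x_i$. Thus $\Sigma$ contains $n!$ maps $\{x_1, \ldots, x_n\} \to A$.

On the other hand, the $G(A)$-orbit of $w \in \Omega^s$ is determined by the $G$-orbit of $(x,y,w)$. The cells of this tuple vanish outside a fixed set of $(2n+1)2^s$ positions. So (P) and Proposition~\ref{prop:key}(c) give $n! \le s \, c^{(2n+1)2^s}$. This fails for large $n$.
\end{proof}

\subsection{Jacobi categories} \label{ss:jacobi}

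Let $k$ be algebraically closed of characteristic~$0$, let $\bF$ be a finite field, and let $\chi$ be a character of $\bF^{\times}$, extended by $\chi(0)=0$. Linearize the category of finite dimensional $\bF$-vector spaces over $k$, and take the additive Karoubi envelope. The \defn{Jacobi category} $\cS_{\chi}$ is the summand on which the monoid algebra $\End(\bone)=k[\bF]$ acts through $\chi$. It is semi-simple and pre-Tannakian \cite[\S 1.2]{Sn1}.

According to \cite[\S 6.5]{ES}, this category comes from the group of homeomorphisms of the Cantor set that preserve a certain finitely additive function on clopen sets. Such a group satisfies (P) by gluing, which gives Theorem~\ref{main1}(d). Since that description is quoted there without proof, we also derive what we need from the definition.

\begin{lemma}
The category $\cS_{\chi}$ arises as in \S\ref{ss:setup} from a pair $(G,\Omega)$, where $\Omega$ is an atomless Boolean algebra satisfying {\rm (P)}.
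\end{lemma}

\begin{proof}
By \cite[\S\S 1.3--1.4]{HS2}, there are a pro-oligomorphic group $\Pi$, a measure $\mu$, and a fully faithful tensor functor $\uPerm(\Pi,\mu) \to \cS_{\chi}$ such that $X \mapsto \cC(X)$ is an anti-equivalence from $\Pi$-sets to \'etale algebras.

For a non-empty finite set $S$, the algebra $\bF^S$ gives an \'etale algebra in $\cS_{\chi}$, which we write as $\cC(Y(S))$. The functor $Y$ preserves finite products. So $\Omega=Y(\{0,1\})$ is a Boolean algebra, and $\Omega^n=Y(\{0,1\}^n)$. Let $G$ be the image of $\Pi$ in $\Sym(\Omega)$; every $G$-set is a $\Pi$-set, so $\mu$ restricts to $G$. Every object of $\cS_{\chi}$ is a summand of a sum of objects $\cC(\Omega^n)$, so $(\ast)$ holds.

Let $\Gamma$ be the monoid of homomorphisms $(\bF,\cdot) \to (k,\cdot)$. It consists of the constant function~$1$ and the characters of $\bF^{\times}$ extended by zero. The orbits on $Y(S)$ are the characters of the algebra $\Hom(\bone,\cC(Y(S)))=k[\bF^S] \otimes_{k[\bF],\chi} k$. These are the tuples $\xi \in \Gamma^S$ with product $\chi$, and a map $S \to S'$ acts on them by multiplying over its fibers.

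If $a \in \Omega$ has orbit $(\xi_0,\xi_1)$, put $\nu(a)=\xi_1$. If $x \in \Omega^n$ has orbit $\xi$, then its cell indexed by $t \in \{0,1\}^n$ has $\nu=\xi_t$. This proves (P).

The only orbit with $\nu=1$ is $(\chi,1)$, which is $\{0\}$. Suppose $a$ has orbit $(\xi_0,\xi_1)$ with $\xi_1 \ne 1$. Then $\xi_1=\xi_1\chi_0$, where $\chi_0 \ne 1$ comes from the trivial character of $\bF^{\times}$. So the orbit $(\xi_{00},\xi_{01},\xi_{10},\xi_{11})=(\xi_0,1,\xi_1,\chi_0)$ on $\Omega^2$ contains a pair $(a,b)$. Both $a \setminus b$ and $a \wedge b$ are non-zero, so $a$ is not an atom.
\end{proof}

Together with Proposition~\ref{prop:boolean}, this completes the proof of Theorem~\ref{main1}.

\section{Yetter--Drinfeld modules} \label{s:yd}

In this section, we give a criterion for the center to consist of Yetter--Drinfeld modules.

\subsection{Set-up} \label{ss:yd}

From now on $\Omega$ is countable, $G$ is closed in $\Sym(\Omega)$, and $\cT=\uRep(G,\mu)$. Objects of $\cT$ are vector spaces with a smooth action of $G$, in which smooth functions on $G$-sets can be integrated. A morphism $\cC(X) \to N$ is the same as a $G$-map $X \to N$, and multiplication in an algebra commutes with integration in each variable \cite[\S\S 11--12]{HS1}.

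Let $C \subset G$ be a finite union of conjugacy classes of elements with open centralizer. A \defn{Yetter--Drinfeld module} is a $\cC(C)$-module $M$ in $\cT$, for some such $C$, which we are free to enlarge \cite[\S 4.5]{ES}. Equivalently, it is an object $M$ with orthogonal idempotents $e_g \in \Lambda$, for $g \in C$, such that $h \cdot e_g=e_{hgh^{-1}}$ and $\int_C e_g \, dg=1$. Morphisms in $\cY$ are required to commute with the $e_g$.

The functor $\cY \to \cZ(\cT)$ gives $M$ the half-braiding $w \otimes v \mapsto \int_C e_gv \otimes gw \, dg$. Its matrix is $\beta(a,b)=\int_{ga=b} e_g \, dg$. This formula is equivalent to the relations
\begin{equation} \label{eq:eigen}
\beta(a,b)e_g=e_g\beta(a,b)=\begin{cases} e_g & \text{if $b=ga$,} \\ 0 & \text{otherwise,} \end{cases}
\end{equation}
as one sees by multiplying by $e_g$ in one direction and integrating over $g$ in the other.

\begin{proposition} \label{prop:full}
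The functor $\cY \to \cZ(\cT)$ is fully faithful.
\end{proposition}

\begin{proof}
It is clearly faithful. By passing to a direct sum, it suffices to show that an endomorphism $f$ commuting with all $\beta(a,b)$ commutes with all $e_g$. Given $h \ne g$ in $C$, choose $a$ with $ha \ne ga$. Then
\[
e_hfe_g=e_hf\beta(a,ga)e_g=e_h\beta(a,ga)fe_g=0.
\]
Integrating over each of the two variables gives $e_gf=e_gfe_g=fe_g$.
\end{proof}

\subsection{The criterion}

The \defn{support} of an object of $\cZ(\cT)$ is the set $D$ of those $g \in G$ all of whose finite restrictions lie in $\Sigma$. It is closed and stable under conjugation.

Every $\sigma \in \Sigma$ extends to an element of $D$. Indeed, by Proposition~\ref{prop:key}(b), we can extend $\sigma$ repeatedly within $\Sigma$ so that both its domain and its image exhaust $\Omega$. The union is a permutation, and it lies in $G$ because $G$ is closed. In particular, a non-zero object has non-empty support.

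\begin{theorem} \label{thm:yd}
If the support of every non-zero object of $\cZ(\cT)$ has an isolated point, then $\cY \to \cZ(\cT)$ is an equivalence. This is the case if all supports are countable.
\end{theorem}

\begin{proof}
A support is closed in the completely metrizable space $\Sym(\Omega)$, so the second sentence follows from Baire's theorem. For the first, by Proposition~\ref{prop:full} and induction on length, it suffices to split off a non-zero Yetter--Drinfeld module from any non-zero object $M$ of $\cZ(\cT)$.

Let $g$ be an isolated point of its support $D$. Then $g$ has a finite restriction $\sigma$ whose only extension in $D$ is $g$. Put $e_g=\beta_{\sigma} \ne 0$. If $b \ne ga$, then $\sigma \cup \{(a,b)\}$ has no extension in $D$, so $e_g\beta(a,b)=0$. Lemma~\ref{lem:beta}(c), applied to $e_g(1-\beta(a,ga))$, now gives $e_g\beta(a,ga)=e_g$. Thus \eqref{eq:eigen} holds. It follows that $e_g$ does not depend on $\sigma$: for another choice $\tau$ we have $\beta_{\sigma}=\beta_{\sigma}\beta_{\tau}=\beta_{\tau}$.

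If $h$ fixes the domain and image of $\sigma$ pointwise, then $hgh^{-1} \in D$ extends $\sigma$, and so equals $g$. Thus $g$ has open centralizer. All elements of its conjugacy class $C$ are isolated in $D$, and the resulting idempotents satisfy $h \cdot e_g=e_{hgh^{-1}}$. They are orthogonal by \eqref{eq:eigen}.

Hence $e=\int_C e_g \, dg$ is a $G$-invariant idempotent, and it is non-zero because $ee_g=e_g$. It commutes with all $\beta(a,b)$, so it is an endomorphism of $M$ in $\cZ(\cT)$ by Lemma~\ref{lem:gen}. The $e_g$ make $eM$ a Yetter--Drinfeld module. By \eqref{eq:eigen} and Lemma~\ref{lem:gen}, they induce its given half-braiding.
\end{proof}

\begin{remark}
Although we do not need it, the general criterion of \cite[\S 4.7]{ES} also follows. That criterion assumes an isolated point in each non-empty closed conjugation-stable set $D$ with the following property: there is a $G$-set $Y$ such that $\cC(X_D)$ embeds in $\cC(X \times Y)$ for all transitive $X$, where $X_D=\{(x,gx) : x \in X, \, g \in D\}$. We check that a support $D$ has this property, as in \cite[\S 4.6]{ES}.

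Let $x \in X$ and $g \in D$, and choose $x' \in \Omega^n$ whose stabilizer fixes $x$. By Lemma~\ref{lem:beta}(c), $\beta_{\Omega^n}(x',gx')\beta_X(x,y) \ne 0$ for some $y$. Then $(gx',y)$ lies in the orbit of $(x',x)$, so $y=gx$. Thus $\beta_X$ is nowhere zero on $X_D$. Now consider the map $\cC(X_D) \to \cC(X) \otimes E$ given by $\delta_{x,y} \mapsto \delta_x \otimes \beta_X(x,y)$. If $\phi$ is in its kernel, then $\int \phi(x,y)\beta_X(x,y) \, dy=0$ for each $x$. For fixed $x$ the $\beta_X(x,y)$ are orthogonal idempotents, so $\phi=0$. Finally, $E$ embeds in some $\cC(Y)$.
\end{remark}

\section{Interpolation categories and the quantum Delannoy category}

In this section, we prove Theorem~\ref{main2} by showing that supports are countable. We fix an object of $\cZ(\cT)$, with $\Sigma$, $s$ and $D$ as above.

\subsection{Deligne's category} \label{ss:deligne}

Here $G=\Sym(\Omega)$. By Lemma~\ref{lem:moved}, each element of $D$ moves only finitely many points. So $D$ is countable, and Theorem~\ref{thm:yd} gives Theorem~\ref{main2}(a).

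\subsection{Linear groups} \label{ss:linear}

Let $\bF$ be a finite field with $q$ elements. The remaining groups act on a pair of $\bF$-vector spaces $V$ and $V'$ of countably infinite dimension. They preserve a non-degenerate pairing $\langle \, , \rangle \colon V \times V' \to \bF$ that is linear in the first variable. There are two types.
\begin{enumerate}[(I)]
\item The set $\Omega=V=V'$ carries a non-degenerate alternating, quadratic or hermitian form, with associated pairing $\langle \, , \rangle$. The group $G$ consists of all isometries \cite{HS3}.
\item The spaces $V$ and $V'$ have dual bases $(v_t)$ and $(v'_t)$ indexed by $t \in \bQ$, and $\Omega=V \sqcup V'$. For the general linear group, $G$ consists of all automorphisms of the pairing \cite{HS3}. For Kriz's category \cite{Kriz}, $G$ is the subgroup $K$ of those $g$ for which there is an order automorphism $h$ of $\bQ$ with $gv_t \in v_{h(t)}+\operatorname{span}(v_u : u<h(t))$ for all $t$.
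\end{enumerate}
All these groups are closed in $\Sym(\Omega)$. The Yetter--Drinfeld modules in Theorem~\ref{main2}(c) are defined using the model $\uRep(K,\mu)$ of Kriz's category given in \cite[\S 7.9]{ES}, so we take that model as part of the statement. The argument below applies to any measure for which $\uRep(G,\mu)$ is defined.

\begin{lemma} \label{lem:linear}
Let $B \subset V$ be a subspace of finite dimension $d$.
\begin{enumerate}[(a)]
\item We have $o_s(B) \le c^{d+1}$, for a constant $c$ independent of $B$.
\item For each $n$ there is an $n$-dimensional subspace $Z \subset V$ such that, for every linear map $\lambda \colon B \to Z$, some element of $G$ restricts to $1+\lambda$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Type (I).} Every finite subset of $V$ lies in a finite dimensional non-degenerate subspace. So by Witt's theorem \cite[Theorem~7.4]{Taylor}, every isometry between finite dimensional subspaces extends to an element of $G$.

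The $G(B)$-orbit of a vector $v \notin B$ is therefore determined by the functional $\langle -,v \rangle$ on $B$ and the value of the form at $v$. Hence $o_1(B) \le q^d+q^{d+1} \le q^{d+2}$. Adding one vector at a time gives $o_s(B) \le q^{s(d+s+1)}$, which proves (a).

For (b), enclose $B$ in a finite dimensional non-degenerate subspace. Since $\bF$ is finite, the orthogonal complement of that subspace contains an $n$-dimensional subspace $Z$ on which the form vanishes. Then each map $1+\lambda$ is an isometry of $B$ onto its image.

\textit{Type (II).} Both statements pass to larger groups, so we may assume $G=K$. This group contains all unitriangular matrices with finitely many non-zero entries off the diagonal. By Gaussian elimination, we may thus assume that $B$ is spanned by the $v_t$ with $t$ in a $d$-element set $S$. For (b), let $Z$ be spanned by $n$ basis vectors whose indices lie below $S$. Then $1+\lambda$ extends to a matrix of the kind just described.

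For (a), let $K_S \subset G(B)$ be the subgroup fixing $v_t$ and $v'_t$ for all $t \in S$. By elimination in the coordinates outside $S$, each $K_S$-orbit on $\Omega$ contains a vector with at most one non-zero coordinate outside $S$. Such a vector is fixed by some $K_{S \cup \{t\}}$. The index $t$ matters only through which of the $d+1$ intervals of $\bQ \setminus S$ contains it. So $K_S$ has at most $2(d+1)q^{d+1}$ orbits on $\Omega$. Adding one vector at a time gives $o_s(B) \le (2(d+s)q^{d+s})^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(b,c)]
Let $g \in D$. Suppose that $x_1, \ldots, x_n \in V$ are such that the $2n$ vectors $x_i$ and $gx_i$ are linearly independent. Let $B$ be the span of these $2n$ vectors, and choose $Z$ as in Lemma~\ref{lem:linear}(b). There are $q^{n^2}$ linear maps $\lambda \colon B \to Z$ vanishing on all the $x_i$. By Proposition~\ref{prop:key}(a), each gives a member
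\[
x_i \mapsto gx_i+\lambda(gx_i)
\]
of $\Sigma$. These members are distinct and take values in $B+Z$. Proposition~\ref{prop:key}(c) and Lemma~\ref{lem:linear}(a) give $q^{n^2} \le s \, c^{3n+1}$. So we may take $n$ maximal.

Let $W$ be a complement to $B$ in $V$, and let $\pi \colon V \to W$ be the projection. By maximality, $w$ and $gw$ are linearly dependent modulo $B$ for every $w \in W$. Thus every non-zero vector of $W$ is an eigenvector of $\pi g|_W$, and so this operator is a scalar $\alpha$. It follows that $(g-\alpha)V$ is contained in the finite dimensional space $B+gB$.

Choose a basis $(w_i)$ of $B+gB$, and vectors $w_j' \in V'$ with $\langle w_i,w'_j \rangle=\delta_{ij}$. For all $v \in V$ we have
\[
gv=\alpha v+\sum_i \big( \langle v,g^{-1}w_i' \rangle-\alpha\langle v,w_i' \rangle \big) w_i.
\]
So the action of $g$ on $V$, and hence $g$ itself, is determined by a scalar and finitely many elements of $\Omega$. Therefore $D$ is countable, and Theorem~\ref{thm:yd} applies.
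\end{proof}

\end{document}
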